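\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}

\begin{document}
\title{Detecting $v_1$-periodic families with the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, at every prime, the homotopy groups of the sphere spectrum surject onto those of the connective image-of-$J$ spectrum $\jj$, and that this surjection splits. The Leibniz rule for the Bockstein lifts $p$th powers from $\Sph/p^r$ to $\Sph/p^{r+1}$, and this builds all of the required classes from the Hopf maps and $\alpha_1$. The proof uses neither the $J$-homomorphism, Bernoulli numbers, the Adams conjecture, nor any form of the Adams spectral sequence.
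\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p$ be a prime and complete all spectra at $p$. If $p=2$, put $R=\ko$ and $q=4$. If $p$ is odd, let $R=\ell$ be the connective Adams summand and put $q=2p-2$. The \emph{connective image-of-$J$ spectrum} is the fibre in
\begin{equation}\label{fibre}
\jj\longrightarrow R\xrightarrow{\ \psi^{p+1}-1\ }\tau_{\geq q}R.
\end{equation}
The unit of $R$ lifts uniquely to a unit map $\Sph\to\jj$, because $\tau_{\geq q}R$ has no homotopy in degrees $0$ and $1$. The purpose of this article is to give an elementary proof of a classical theorem.

\begin{theoremalph}\label{main}
For every prime $p$ and every integer $n$, the unit map induces a split surjection $\pi_n\Sph\to\pi_n\jj$.
\end{theoremalph}

The surjectivity is the main theorem of Carrick--Davies \cite[Th.A]{CD}, who trace it to Adams \cite{AdamsIV} and to unpublished work of Sullivan. In our proof the splitting requires no further work, as the classes we construct visibly have the correct orders.

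\subsection{History and motivation}

When $n$ is a positive multiple of $q$, the group $\pi_{n-1}\jj$ is cyclic of order
\[m_n=p^{1+\ord_p(n)}.\]
These orders are unbounded, and the difficulty in Th.\ref{main} is to find elements of such large order in $\pi_*\Sph$.

Adams finds them in the image of the $J$-homomorphism \cite{AdamsIV}. He computes their $e$-invariants in terms of Bernoulli numbers using the Thom isomorphism, and von Staudt's theorem supplies the denominators. A separate study of $e$-invariants of Toda brackets produces the $\mu$-family at the prime $2$. The splitting is then usually deduced from the Adams conjecture, proved by Quillen \cite{Quillen}, which bounds the order of the image of $J$ from above.

Carrick--Davies instead detect classes using modified Adams and Adams--Novikov spectral sequences for $\jj$, which they build from synthetic spectra. Their elements of large order still come from Adams and Quillen: in \cite[\S6.1]{CD}, they quote the fact that the class of order $2$ in $\pi_{8k-1}\Sph$ obtained from $v_1^{4k}$ is divisible by $2^{\ord_2(k)+3}$.

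\subsection{Bockstein techniques}

We obtain this kind of divisibility from the formula for the derivative of a $p$th power. Let $m>2$ be a power of $p$. There is a product on $\pi_*(\Sph/m)$ such that, for $x$ of even degree, the Bockstein $\beta$ and the boundary map $\partial\colon\pi_*(\Sph/m)\to\pi_{*-1}\Sph$ satisfy
\[\beta(x^p)=p\,(\partial x)\,x^{p-1}.\]
The obstruction to lifting $x^p$ to $\Sph/pm$ is the reduction of this class modulo $p$, and it vanishes. We can therefore multiply both the degree and the modulus by $p$. Since $m_{pn}=p\,m_n$, this is exactly the rate at which the homotopy groups of $\jj$ grow. Induction, starting from one calculation with projective spaces, gives the following.

\begin{theoremalph}\label{bott}
For every positive multiple $n$ of $q$, the unit of $R$ induces a surjection
\[\pi_n(\Sph/m_n)\longrightarrow\pi_n(R\otimes\Sph/m_n)\simeq\Z/m_n.\]
\end{theoremalph}

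If $x$ maps to a generator, then $\partial x$ generates $\pi_{n-1}\jj$. The remaining classes at $p=2$ are obtained by composing with $\eta$ or with its extension over $\Sph/2$. For example, a class in $\pi_8(\Sph/16)$ with boundary $\sigma$ has a square which lifts to $\pi_{16}(\Sph/32)$, and the boundary of this lift generates $\pi_{15}\jj\simeq\Z/32$.

\subsection*{Outline}

The product on $\Sph/m$ and the lifting of $p$th powers are the subject of \S\ref{sec:moore}, which does not involve $K$-theory. We prove Th.\ref{bott} in \S\ref{sec:bott} and deduce Th.\ref{main} in \S\ref{sec:detection}.

\subsection*{Other work}

The individual tools used here are old. Products on Moore spectra which obey a Leibniz rule are due to Araki--Toda \cite{AT}; we include a short construction of the little that we need. The behaviour of $p$th powers under Bocksteins goes back to Browder \cite{Browder}, and the same device is used to lift powers of the Bott element in algebraic $K$-theory with coefficients; see Dwyer--Friedlander--Snaith--Thomason \cite{DFST}. Related identities among self-maps of odd-primary Moore spectra appear in the work of Yamamoto \cite{Yamamoto} and Oka \cite{Oka}, so the odd-primary case of our induction may well be familiar to experts. The calculation in Pr.\ref{base} adapts the Adams--Atiyah argument on the Hopf invariant \cite{AA}. The idea of detecting $\partial x$ in $\jj$ through the image of $x$ in $K$-theory with coefficients is taken from \cite[\S7]{CD}, where it is applied to $E_2$-pages.

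The statement of Th.\ref{bott} is also known, as a form of Adams periodicity; see \cite[\S12]{AdamsIV} and Crabb--Knapp \cite{CK}. The customary argument, recalled in \cite[\S2]{BHZ}, derives such periodicity from the image of $J$ and the Adams conjecture. Our contribution is to reverse this order, obtaining Th.\ref{bott} directly at all primes and Th.\ref{main} from it. We know of no earlier proof of Th.\ref{main} along these lines. We do not compare our classes with the image of the $J$-homomorphism, nor do we treat the synthetic refinements in \cite{CD}.

\subsection{Notation}

We write $\Sigma X=\Sph^1\otimes X$. The letters $m$ and $m'$ denote powers of $p$ greater than $1$, and the Moore spectrum $\Sph/m$ sits in the cofibre sequence
\[\Sph\xrightarrow{m}\Sph\xrightarrow{i}\Sph/m\xrightarrow{\partial}\Sph^1.\]
Its Bockstein is $\beta=(\Sigma i)\partial\colon\Sph/m\to\Sigma\Sph/m$. When $m'$ divides $m$, there is a reduction map $\rho\colon\Sph/m\to\Sph/m'$ with $\rho i=i$ and $\partial\rho=(m/m')\partial$. By the octahedral axiom, we may choose these so that
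\begin{equation}\label{octahedron}
\Sph/pm\xrightarrow{\ \rho\ }\Sph/m\xrightarrow{(\Sigma i)\partial}\Sigma\Sph/p
\end{equation}
is a cofibre sequence. The map $\pi_*X\to\pi_*(R\otimes X)$ induced by the unit is denoted by $h$.

\subsection{Basic assumptions}\label{sec:assumptions}

Apart from the cohomology rings of projective spaces and the fact that $\Sq^2$ detects $\eta$, we rely on the following standard results.

\begin{enumerate}
\item \emph{Bott periodicity.} We have $\pi_*\KU=\Z_p[u^{\pm1}]$, $\pi_*\ell=\Z_p[v_1]$, and
\[\pi_*\ko=\Z_2[\eta,a,b]/(2\eta,\eta^3,\eta a,a^2-4b),\]
where $|u|=2$, $|v_1|=2p-2$, $|a|=4$, $|b|=8$, and $\eta$ is the image of the Hopf map. The ring map $R\to\KU$ is given by $v_1\mapsto u^{p-1}$, $a\mapsto2u^2$, and $b\mapsto u^4$.

\item \emph{Adams operations} \cite{AdamsVF}. The stable operation $\psi^{p+1}$ is an automorphism of $R$, acting on $\pi_nR$ by $(p+1)^{n/2}$ when $q$ divides $n$. On the complex $K$-theory of a finite complex, $\psi^p$ is a natural ring endomorphism with $\psi^p(t)\equiv t^p$ modulo $p$. Under the Chern character it becomes multiplication by $p^k$ on $H^{2k}$.

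\item \emph{The first stable stems} \cite{Toda}. At $p=2$, we have $\pi_1\Sph=\Z/2\{\eta\}$, $\pi_3\Sph\simeq\Z/8$, and $\pi_7\Sph\simeq\Z/16$. At odd primes, $\pi_k\Sph=0$ for $0<k<2p-3$ and $\pi_{2p-3}\Sph\simeq\Z/p$.
\end{enumerate}


\section{Powers in the homotopy of Moore spectra}\label{sec:moore}

In this section we fix $m>2$ and write $M=\Sph/m$. The product we construct on $M$ is only required to have a left unit; associativity and commutativity play no role.

\subsection{Construction of the product}

We start with a well-known fact about orders; see \cite[\S1]{AT}.

\begin{lemma}\label{orders}
We have $m\cdot\id_M=0$, and the reduction map $\rho\colon M\to\Sph/p$ satisfies $p\rho=0$.
\end{lemma}

\begin{proof}
For any $m'$, the map $m'\cdot\id_{\Sph/m'}$ is null on the bottom cell, so it factors through $\partial$ and an element of $\pi_1(\Sph/m')=i_*\pi_1\Sph$. At odd primes this group is zero, which proves both claims.

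At $p=2$, we conclude that $m'\cdot\id_{\Sph/m'}$ is either $0$ or $i\eta\partial$. If $m\cdot\id_M$ were $i\eta\partial$, then $\Sq^2$ would be nonzero on the bottom class of its cofibre $M\otimes M$. The Cartan formula forbids this, since $4$ divides $m$ and so $\Sq^1$ vanishes on $H^*(M;\F_2)$. Finally, $2\rho=(2\cdot\id_{\Sph/2})\rho$ is a multiple of $i\eta\partial\rho=(m/2)\,i\eta\partial=0$.
\end{proof}

Write $T$ for the symmetry of the tensor product, and set
\[D=\partial\otimes\id+T(\id\otimes\partial)\colon M\otimes M\longrightarrow\Sph^1\otimes M.\]

\begin{prop}\label{product}
There is a map $\varphi\colon M\otimes M\to M$ with $\varphi(i\otimes\id)=\id_M$ and $\beta\varphi=D$.
\end{prop}

\begin{proof}
The composite of $D$ with $\Sigma\partial$ is $(\id+T)(\partial\otimes\partial)$. This is zero, as the symmetry of $\Sph^1\otimes\Sph^1$ has degree $-1$. Hence $D=(\Sigma i)g$ for some $g\colon M\otimes M\to\Sph^1$. By Lm.\ref{orders} we have $mg=0$, so $g=\partial\varphi_0$ for some $\varphi_0\colon M\otimes M\to M$. Thus $\beta\varphi_0=D$.

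It remains to correct the unit. The map $w=\varphi_0(i\otimes\id)$ satisfies $\beta w=D(i\otimes\id)=\beta$. Since $m\cdot\id_M=0$, the map $i\otimes\id\colon M\to M\otimes M$ has a retraction $s$. Then $\varphi=\varphi_0+(\id-w)s$ has both of the required properties.
\end{proof}

\subsection{Lifting $p$th powers}

For $x,y\in\pi_*M$, put $xy=\varphi(x\otimes y)$. This product is $\pi_*\Sph$-linear in $x$, and the class $1=i\in\pi_0M$ is a left unit. In particular, $(\beta x)y=(\partial x)y$, where the right side uses the action of $\pi_*\Sph$. If $x$ and $y$ have even degree, then the equation $\beta\varphi=D$ gives
\begin{equation}\label{leibniz}
\beta(xy)=(\beta x)y+(\partial y)x.
\end{equation}
Define powers by $x^0=1$ and $x^k=x^{k-1}x$.

\begin{prop}\label{lift}
If $n$ is even and $x\in\pi_n(\Sph/m)$, then $x^p$ is the reduction of a class in $\pi_{pn}(\Sph/pm)$.
\end{prop}

\begin{proof}
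We claim that $\beta(x^k)=k(\partial x)x^{k-1}$ for all $k\geq1$. For $k=1$ this is the definition of $\beta$. For $k>1$, induction and (\ref{leibniz}) give
\[\beta(x^k)=\bigl((k-1)(\partial x)x^{k-2}\bigr)x+(\partial x)x^{k-1}=k(\partial x)x^{k-1}.\]
By (\ref{octahedron}), the obstruction to lifting $x^p$ is $i\partial(x^p)\in\pi_{pn-1}(\Sph/p)$. Writing $\rho\colon M\to\Sph/p$ for the reduction, this is
\[\rho\beta(x^p)=p\rho\bigl((\partial x)x^{p-1}\bigr),\]
which vanishes by Lm.\ref{orders}.
\end{proof}


\section{Bott elements in Moore spectra}\label{sec:bott}

Let $n$ be a positive multiple of $q$. Then $\pi_nR\simeq\Z_p$ and $\pi_{n-1}R=0$, so $\pi_n(R\otimes\Sph/m)=(\pi_nR)/m$ is cyclic of order $m$.

\begin{mydef}
A class $x\in\pi_n(\Sph/m)$ is a \emph{Bott element} if $h(x)$ generates this group. Equivalently, $h(x)=g\otimes i$ for some generator $g$ of $\pi_nR$.
\end{mydef}

In these terms, Th.\ref{bott} says that $\pi_n(\Sph/m_n)$ contains a Bott element. We first prove this in the lowest degrees, and then apply \S\ref{sec:moore}.

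\subsection{Bott elements from projective spaces}

\begin{prop}\label{base}
There are Bott elements in $\pi_{2p-2}(\Sph/p)$ when $p$ is odd, and in $\pi_4(\Sph/8)$ and $\pi_8(\Sph/16)$ when $p=2$.
\end{prop}

\begin{proof}
We treat the three cases together, using the following data.
\[\begin{array}{c|ccccc}
 & X & d & n=2d(p-1) & m & e=m/p^{d-1}\\ \hline
p\text{ odd} & \mathbf{CP}^p & 1 & 2p-2 & p & p\\
p=2 & \mathbf{HP}^2 & 2 & 4 & 8 & 4\\
p=2 & \mathbf{OP}^2 & 4 & 8 & 16 & 2
\end{array}\]
The space $X$ has one cell in each dimension $0,2d,\ldots,2pd$, and its cohomology is a truncated polynomial ring. Its $p$-complete $K$-theory is therefore $K(X)=\Z_p[t]/(t^{p+1})$, where $t$ is a reduced class restricting to a generator on the bottom cell $S^{2d}$.

Let $X'\subset X$ be the complement of the top cell. The identity of the bottom cell extends to a stable map $r\colon X'\to\Sph^{2d}$. Indeed, at $p=2$ there is nothing to extend, and at odd primes the obstructions lie in $\pi_k\Sph$ with $0<k<2p-3$. The obstruction to extending $r$ over $X$ lies in $\pi_{n-1}\Sph\simeq\Z/m$, so $mr$ extends to a stable map $f\colon X\to\Sph^{2d}$. The composite $if$ is null on $X'$, and hence factors as
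\[X\longrightarrow X/X'=\Sph^{2d+n}\xrightarrow{\ \Sigma^{2d}x\ }\Sigma^{2d}\Sph/m\]
for some $x\in\pi_n(\Sph/m)$.

Suppose that $x$ is not a Bott element, so that $h(x)$ is divisible by $p$. Then the image of $x$ in $\pi_n(\KU\otimes\Sph/m)$ is divisible by $e$; in the second row, the extra factor of $2$ comes from $a\mapsto2u^2$. Let $\zeta\in\widetilde K(X)$ be the pullback of $t|_{S^{2d}}$ along $f$. The factorisation above shows that the image of $\zeta$ in mod $m$ $K$-theory, which is $\widetilde K(X)/m$, is divisible by $e$. As $e$ divides $m$, we may write $\zeta=e\xi$. Since $f$ has degree $m$ on the bottom cell and the Chern character of $\zeta$ is concentrated in degree $2d$, we have
\[\xi=p^{d-1}t+c_2t^2+\cdots+c_pt^p,\qquad\psi^p\xi=p^d\xi,\]
for some $c_k\in\Z_p$.

For $k\geq2$, the class $\psi^p(t^k)$ is divisible by $p^d$. In the first row this holds because $\psi^p(t^k)\equiv t^{pk}=0$ modulo $p$. In the other two, $t^2$ comes from the top cell, so $\psi^2(t^2)=2^{2d}t^2$. It follows that
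\[0\equiv\psi^p\xi\equiv p^{d-1}\psi^p(t)\equiv p^{d-1}t^p\pmod{p^d}.\]
This is a contradiction, as $t^p$ belongs to a basis of $K(X)$.
\end{proof}

\subsection{Bott elements in all degrees}

Put $n_0=8$ if $p=2$, and $n_0=q$ if $p$ is odd.

\begin{lemma}\label{closure}
\begin{enumerate}
\item If $m'$ divides $m$, then $x\in\pi_n(\Sph/m)$ is a Bott element if and only if $\rho x\in\pi_n(\Sph/m')$ is one.
\item If $m>2$ and $x,y\in\pi_*(\Sph/m)$ are Bott elements, with the degree of $x$ divisible by $n_0$, then $xy$ is a Bott element.
\end{enumerate}
\end{lemma}

\begin{proof}
On $R$-homology in degree $n$, the map $\rho$ induces the projection $\Z/m\to\Z/m'$, which preserves and reflects generators. For the second part, write $h(x)=g\otimes i$ and $h(y)=g'\otimes i$. Then $h(xy)=gg'\otimes\varphi(i\otimes i)=gg'\otimes i$. Here $gg'$ is a generator, since $g$ is a unit multiple of a power of $b$ or $v_1$.
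\end{proof}

\begin{proof}[Proof of Th.\ref{bott}]
Call $n$ \emph{good} if $\pi_n(\Sph/m_n)$ contains a Bott element. By Pr.\ref{base}, both $q$ and $n_0$ are good. Notice that $m_n>2$ for all positive multiples $n$ of $q$, so \S\ref{sec:moore} applies.

Let $n$ be a good multiple of $n_0$, with Bott element $x$. Each $x^k$ with $k\geq1$ is a Bott element by Lm.\ref{closure}. If $k$ is prime to $p$, then $m_{kn}=m_n$, so $kn$ is good. By Pr.\ref{lift}, the class $x^p$ lifts to the Moore spectrum modulo $pm_n=m_{pn}$. The lift is a Bott element by Lm.\ref{closure}, so $pn$ is good. Hence every positive multiple of $n_0$ is good.

This leaves $p=2$ and $n=8k+4$ with $k\geq1$, where $m_n=8$. Reduce a Bott element of degree $8k$ modulo $8$, and multiply it by the Bott element in $\pi_4(\Sph/8)$.
\end{proof}


\section{Detection in $\jj$}\label{sec:detection}

It remains to compare the Bott elements with the long exact sequence of (\ref{fibre}). Its boundary map $\delta\colon\pi_{*+1}\tau_{\geq q}R\to\pi_*\jj$ is $\pi_*\Sph$-linear up to sign.

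\subsection{Homotopy groups of $\jj$}\label{sec:groups}

If $n$ is a positive multiple of $q$, then $\psi^{p+1}-1$ acts on $\pi_nR\simeq\Z_p$ by $(p+1)^{n/2}-1$, which is a $p$-adic unit times $m_n$. Consequently,
\begin{equation}\label{cyclic}
\pi_{n-1}\jj\simeq\Z/m_n\qquad\text{and}\qquad\pi_n\jj\to\pi_nR\text{ is zero},
\end{equation}
with $\pi_{n-1}\jj$ generated by the image of a generator under $\delta$. We also have $\pi_0\jj\simeq\pi_0R$. At odd primes, there are no other nonzero homotopy groups.

At $p=2$, the map $\psi^3-1$ is zero on the groups of order $2$ in $\pi_*\ko$. The other nonzero homotopy groups of $\jj$ are therefore the following.
\begin{itemize}
\item For $k\geq1$, the group $\pi_{8k}\jj$ has order $2$ and is generated by $\delta(\eta b^k)$.
\item For $k\geq0$, the group $\pi_{8k+1}\jj$ surjects onto $\pi_{8k+1}\ko=\Z/2\{\eta b^k\}$. The kernel is zero if $k=0$, and is $\Z/2\{\delta(\eta^2b^k)\}$ if $k\geq1$.
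\item For $k\geq0$, the group $\pi_{8k+2}\jj$ maps isomorphically to $\pi_{8k+2}\ko=\Z/2\{\eta^2b^k\}$.
\end{itemize}

\subsection{Hurewicz image of $\jj$}

\begin{prop}\label{alpha}
Let $n$ be a positive multiple of $q$ and $x\in\pi_n(\Sph/m_n)$ be a Bott element. Then $\partial x\in\pi_{n-1}\Sph$ is killed by $m_n$ and maps to a generator of $\pi_{n-1}\jj$.
\end{prop}

\begin{proof}
The first claim holds as $m_n\partial=0$. Let $\bar x$ be the image of $x$ in $\pi_n(\jj\otimes\Sph/m_n)$, so that $\partial\bar x$ is the image of $\partial x$ in $\pi_{n-1}\jj$. If an integer $N$ kills $\partial\bar x$, then $N\bar x$ comes from $\pi_n\jj$. By (\ref{cyclic}) it maps to zero in $\pi_n(R\otimes\Sph/m_n)$. This says that $Nh(x)=0$, so $m_n$ divides $N$. Hence $\partial\bar x$ has order $m_n$, and it generates $\pi_{n-1}\jj$.
\end{proof}

The same Bott elements produce the $\mu$-family.

\begin{prop}\label{mu}
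Let $p=2$ and $k\geq0$. There is a class $\mu_k\in\pi_{8k+1}\Sph$ with $2\mu_k=0$ and $h(\mu_k)=\eta b^k$.
\end{prop}

\begin{proof}
Take $\mu_0=\eta$. For $k\geq1$, Th.\ref{bott} provides a Bott element $x\in\pi_{8k}(\Sph/m_{8k})$. Choose an extension $\bar\eta\colon\Sigma\Sph/2\to\Sph$ of $\eta$, and define $\mu_k$ as the composite
\[\Sph^{8k+1}\xrightarrow{\ \Sigma x\ }\Sigma\Sph/m_{8k}\xrightarrow{\ \Sigma\rho\ }\Sigma\Sph/2\xrightarrow{\ \bar\eta\ }\Sph.\]
Then $2\mu_k=0$, because $2\rho=0$ by Lm.\ref{orders}. As $h(\rho x)=b^k\otimes i$ and $\bar\eta$ restricts to $\eta$ on the bottom cell, we have $h(\mu_k)=\eta b^k$.
\end{proof}

\begin{proof}[Proof of Th.\ref{main}]
The unit is an isomorphism on $\pi_0$. For each positive multiple $n$ of $q$, Th.\ref{bott} and Pr.\ref{alpha} give a homomorphism $\Z/m_n\to\pi_{n-1}\Sph$ whose composite to $\pi_{n-1}\jj$ is an isomorphism. This completes the proof at odd primes.

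Let $p=2$. For $k\geq1$, write $\alpha_k\in\pi_{8k-1}\Sph$ for the class given by Pr.\ref{alpha}. It maps to a unit multiple of $\delta(b^k)$, so $\eta\alpha_k$ maps to $\delta(\eta b^k)$ and $\eta^2\alpha_k$ maps to $\delta(\eta^2b^k)$. By Pr.\ref{mu}, the classes $\mu_k$ and $\eta\mu_k$ map to $\eta b^k$ and $\eta^2b^k$ in $\pi_*\ko$. Comparing with \S\ref{sec:groups}, the remaining groups are generated by the images of
\[\eta\alpha_k\text{ in degree }8k,\qquad\eta^2\alpha_k,\ \mu_k\text{ in degree }8k+1,\qquad\eta\mu_k\text{ in degree }8k+2,\]
where the terms involving $\alpha_k$ are omitted for $k=0$. All of these classes are killed by $2$. In a degree where $r$ classes are listed, the homotopy group of $\jj$ has order $2^r$. The resulting surjection $(\Z/2)^r\to\pi_*\Sph\to\pi_*\jj$ in that degree is thus an isomorphism, which gives the splitting.
\end{proof}


\end{document}
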